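\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{\Large\textsc{Strange nonchaotic attractors in quasiperiodically forced
circle maps: arbitrary irrational forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit a $\mathcal C^1$-open set of parameter families of quasiperiodically
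forced circle maps, homotopic to the identity, in which for \emph{every}
irrational frequency all parameters outside a set of small measure give a minimal
map with a unique strange nonchaotic attractor. For forcing of non-zero degree we
obtain open sets in which no parameter has to be excluded. This removes the
Diophantine condition from a theorem of J\"ager. We also treat the Arnold circle
map with the classical forcing $b\sin(2\pi\theta)$. For almost every frequency,
the golden mean included, the proportion of parameters with a strange nonchaotic
attractor tends to one as $b\to\infty$.

Instead of imposing slow recurrence on critical regions, we average over the twist
parameter. The multiscale analysis then runs at a fixed parameter, and it uses
close returns of the rotation rather than avoiding them.
\end{abstract}

\section{Introduction}

The attractor of a quasiperiodically forced (qpf) one-dimensional map may be the
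graph of a function which is measurable but not continuous. Such strange
nonchaotic attractors (SNA) were described by Grebogi \emph{et al} \cite{GOPY} and
Keller \cite{Keller}. For projective actions of $\mathrm{SL}(2,\R)$-cocycles they
correspond to non-uniform hyperbolicity, and Herman \cite{Herman} gave examples for
every irrational frequency. His subharmonicity argument, however, needs a linear
and analytic system.

Results that persist under $\mathcal C^1$-perturbations have come from multiscale
analysis, at the price of a condition on the frequency. Young \cite{Young} treated
cocycles with Brjuno frequency. Bjerkl\"ov \cite{Bj05}, for Schr\"odinger cocycles,
and J\"ager \cite{J09}, for nonlinear maps, obtained SNA and minimality for sets of
frequencies of positive measure. The same kind of frequency set appears in
Rajasekar's recent work on fibre maps with two sinks \cite{Raj}. In
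\cite[Theorem 1.1]{J13}, J\"ager showed that for each pair of Diophantine constants
there is a $\mathcal C^1$-open set of parameter families which, for all frequencies
with these constants, have a unique SNA and minimal dynamics on a parameter set of
positive measure. Wang and J\"ager \cite{WJ} showed that such parameters, in a set
of measure close to one, are accumulated by mode-locking plateaus. For monotone
forcing of degree two, Bjerkl\"ov \cite{Bj19} obtained SNA and minimality without
excluding parameters, again for Diophantine frequencies. These schemes rely on the
slow recurrence of certain critical intervals, which fails for sufficiently
Liouvillean frequencies.

Our aim is to show that no arithmetic condition is needed. Let $\mathcal P_d$ be the
space of $\mathcal C^1$-maps
$[0,1]\times\T^2\to\T^1$, $(\tau,\theta,x)\mapsto f_{\tau,\theta}(x)$, which have
degree $d$ in $\theta$ and for which every $f_{\tau,\theta}$ is an
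orientation-preserving diffeomorphism. Given $\omega$, we write
\[
 f_\tau(\theta,x)=(\theta+\omega,f_{\tau,\theta}(x)).
\]
This map is homotopic to the identity when $d=0$. We are interested in the following
behaviour (see Section~\ref{s.sna} for the terminology).
\begin{equation}\tag{$*$}
\left\{\begin{array}{ll}
(*1)& f_\tau \text{ has exactly two ergodic invariant probability measures, carried}\\
 &\text{by an SNA }\varphi^-\text{ and a strange nonchaotic repeller }\varphi^+;\\[.5ex]
(*2)& \text{for a.e.\ }\theta,\text{ every }(\theta,x)\text{ with }
 x\ne\varphi^+(\theta)\text{ is attracted by }\varphi^-;\\[.5ex]
(*3)& f_\tau\text{ is minimal.}
\end{array}\right.
\end{equation}
In particular, the SNA is then unique and carries the only physical measure.

\begin{thm}\label{t.main}
\begin{enumerate}
\item[(a)] For every $\delta>0$ there is a non-empty $\mathcal C^1$-open set
$\mathcal U\subseteq\mathcal P_0$ such that, for every family in $\mathcal U$ and
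every irrational $\omega$, property $(*)$ holds on a set
$\Lambda_\infty(\omega)\subseteq[0,1]$ of measure greater than $1-\delta$.
\item[(b)] For every $d\neq0$ there is a non-empty $\mathcal C^1$-open set
$\mathcal U\subseteq\mathcal P_d$ such that $(*)$ holds for every family in
$\mathcal U$, every irrational $\omega$ and every $\tau\in[0,1]$.
\end{enumerate}
\end{thm}

The set $\mathcal U$ does not depend on $\omega$, and the range of frequencies is
optimal, since minimality forces $\omega$ to be irrational. Explicit conditions
are given in Section~\ref{s.results}. In case (a) they involve no transversality, as
the first example shows.

\begin{cor}[to Theorem~\ref{t.quant} below]\label{c.cocycle}
Let $g:\T^1\to\T^1$ be any $\mathcal C^1$-map, let $\delta>0$ and
\begin{equation}\label{e.moebius}
 f_{\tau,\theta}(x)=\tfrac1\pi\arctan\big(a^2\tan(\pi x)\big)+g(\theta)+\tau .
\end{equation}
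If $a\geq a_*(\sup|g'|,\delta)$ and $\omega$ is irrational, then $(*)$ holds for all
$\tau\in\frac12-g(\T^1)$ outside a set of measure less than $\delta$.
\end{cor}

The exceptional set cannot be taken to be null, because of the plateaus found in
\cite{WJ}.

The second example is the qpf Arnold circle map
\begin{equation}\label{e.arnold}
 f_{\tau,\theta}(x)=x+\tau+\frac a{2\pi}\sin(2\pi x)+b\sin(2\pi\theta),
 \qquad 0<|a|<1 .
\end{equation}
SNA were observed numerically in this family in \cite{DGO,FKP}. The rigorous
results of \cite{J09,J13} replace the last term by a function close to a spike or
a step. To our knowledge, the case of sinusoidal forcing has remained open.

\begin{cor}[to Theorem~\ref{t.arnold} below]\label{c.arnold}
There is a set $\mathcal D$ of full measure, containing all real algebraic
irrationals, with the following property. If $\omega\in\mathcal D$, $0<|a|<1$,
$\delta>0$ and $b\geq b_*(a,\omega,\delta)$, then \eqref{e.arnold} satisfies $(*)$ on
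a set of $\tau\in[0,1]$ of measure greater than $1-\delta$.
\end{cor}

Minimal maps are not mode-locked \cite{BjJ,J09}, so the total length of the
mode-locking plateaus tends to zero as $b\to\infty$. In contrast to
Theorem~\ref{t.main}, Corollary~\ref{c.arnold} does use arithmetic, in order to start
the induction. We do not know whether it holds for all irrational frequencies.

The proofs study time intervals, called gates, over which everything outside a tiny
arc is contracted into another tiny arc. Two gates combine into a stronger one
unless the exit of the first is mapped across the entrance of the second. Such
resonances have to be rare in $\theta$, to give non-zero Lyapunov exponents. They
also have to occur at every scale, since they are what makes the attractor strange.
Rarity comes from averaging over $\tau$. Occurrence is the delicate point for
Liouvillean frequencies, and there we deduce it from a commutation relation
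(Lemma~\ref{l.slip}).

Several ingredients have linear ancestors. Averaging over a monotone parameter is a
Wegner estimate; see Kr\"uger \cite{Kr} for multiscale analysis with elimination of
energies. Lemma~\ref{l.merge} plays the role of the avalanche principle \cite{GS}.
The alternation between equidistribution and nearly periodic repetition follows
Bourgain and Jitomirskaya \cite{BJ}, and ranges of eigenvalue branches were used by
Bourgain \cite{Bo} to bound the measure of the spectrum from below. Wang and Xu
\cite{WX} use maximal functions and Fatou's lemma, much as in Lemma~\ref{l.regular},
to bound the number of critical points of a linear cocycle at any irrational
frequency. Their goal is the opposite one of approximation by uniformly hyperbolic
cocycles. Our route to minimality, by comparing a curve that sweeps the circle with
a small exceptional set, goes back to \cite{Bj05,J09}.

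\section{Notation and Preliminaries}

\subsection{Notation.}\label{s.notation}
We write $\T^1=\R/\Z$ and $\|x\|$ for the distance from $x$ to $\Z$. Tori carry the
maximum metric. The frequency $\omega$ is always irrational, and a \emph{denominator}
is the denominator of one of its continued fraction convergents. If $q<Q$ are
consecutive denominators, then $\|q\omega\|<1/Q$, and any $Q$ consecutive points of
an orbit of the rotation are $1/(2Q)$-separated and $2/Q$-dense.

A \emph{block} is a time interval $B=[i,j]$ with integer endpoints. It consists of
$|B|=j-i$ steps. Blocks are \emph{non-overlapping} if they have no step in common.
We choose lifts $F_{t,\theta}:\R\to\R$ of the fibre maps, continuous in $t$ and
$\theta\in\R$, and put
\[
 F^{[i,j]}_{t,\theta}=F_{t,\theta+(j-1)\omega}\circ\dots\circ F_{t,\theta+i\omega},
 \qquad F^n_{t,\theta}=F^{[0,n]}_{t,\theta}.
\]
The corresponding circle maps are $f^B_{t,\theta}$ and $f^n_{t,\theta}$. Translating
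time by $i$ amounts to replacing $\theta$ by $\theta+i\omega$.

\subsection{Invariant graphs and SNA.}\label{s.sna}
Fix $f=f_\tau$. An \emph{invariant graph} is a measurable map
$\varphi:\T^1\to\T^1$, taken modulo null sets, with
$f_\theta(\varphi(\theta))=\varphi(\theta+\omega)$. It carries an ergodic measure,
the lift of Lebesgue measure, and its Lyapunov exponent is
$\lambda(\varphi)=\int\log\partial_xf_\theta(\varphi(\theta))\,d\theta$. An invariant
graph with no continuous representative is an \emph{SNA} if $\lambda(\varphi)<0$ and
a \emph{strange nonchaotic repeller} if $\lambda(\varphi)>0$. A point $(\theta,x)$ is
\emph{attracted} by $\varphi$ if $\|f^n_\theta(x)-\varphi(\theta+n\omega)\|\to0$.

\begin{lem}\label{l.soft}
Suppose that $f$ has exactly two ergodic measures $\mu^\pm$, carried by invariant
graphs with $\lambda(\varphi^-)<0<\lambda(\varphi^+)$, and that $\mu^-$ has full
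support. Then $f$ satisfies $(*)$.
\end{lem}

\begin{proof}
Let $W(\theta)$ be the union of the open arcs around $\varphi^-(\theta)$ whose forward
images have length tending to zero. By Birkhoff's theorem and the uniform continuity
of $\log\partial_xf$, for a.e.\ $\theta$ this arc is non-empty and does not contain
$\varphi^+(\theta)$. Its endpoints are invariant graphs different from $\varphi^-$, so
both equal $\varphi^+$. This gives $(*2)$.

Suppose $M\ne\T^2$ is a minimal set. Then $\mu^-(M)=0$, so $\mu^+$ is the only
invariant measure on $M$. Hence $\partial_xf^{-n}<1/2$ on the $2\eps$-neighbourhood
of $M$, for some $n$ and $\eps>0$. All backward orbits starting in the closed set
$M'=M+\{0\}\times[-\eps,\eps]$ therefore converge to $M$. Finitely many translates of
$M'$ cover $\T^2$, so $M'$ has interior and $\mu^-(M')>0$. But $\mu^-$-a.e.\ backward
orbit is dense. This contradiction proves $(*3)$, which in turn rules out continuous
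invariant graphs.
\end{proof}

\section{Statement of the main results}\label{s.results}

The conditions below involve constants $\alpha\geq3$, $L,S\geq1$, $\beta\in(0,1]$
and $\eps_0>0$.

\smallskip\noindent\emph{I. Bounds on the derivatives.} For all $(\tau,\theta,x)$,
\begin{gather}
 \alpha^{-1}\le\partial_xf_{\tau,\theta}(x)\le\alpha,\tag{$\mathcal A1$}\label{A1}\\
 |\partial_\theta f_{\tau,\theta}(x)|\le S.\tag{$\mathcal A2$}\label{A2}
\end{gather}

\noindent\emph{II. Twist.} For all $(\tau,\theta,x)$,
\begin{equation}
 L^{-1}\le\partial_\tau f_{\tau,\theta}(x)\le L.\tag{$\mathcal A3$}\label{A3}
\end{equation}

\noindent\emph{III. Contraction.} There is an open arc $E$, and for each
$(\tau,\theta)$ an open arc $C_{\tau,\theta}$, all of length at most $\eps_0$, with
\begin{equation}
 \partial_xf_{\tau,\theta}\le\alpha^{-\beta}\ \text{ outside }E,\qquad
 \partial_xf_{\tau,\theta}^{-1}\le\alpha^{-\beta}\ \text{ outside }C_{\tau,\theta}.
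 \tag{$\mathcal A4$}\label{A4}
\end{equation}

\noindent\emph{IV. Crossing.} The last condition concerns a single parameter $\tau$:
\begin{equation}
 f_{\tau,\theta}(x)\in E\quad\text{for some }\theta\in\T^1\text{ and some }x\notin E.
 \tag{$\mathcal A5$}\label{A5}
\end{equation}
It is necessary for minimality, as otherwise $\T^1\times(\T^1\setminus E)$ is forward
invariant. It holds for all $\tau$ if the forcing is monotone, in the sense that
\begin{equation}
 |\partial_\theta f_{\tau,\theta}(x)|\geq S^{-1}\quad\text{for all }(\tau,\theta,x).
 \tag{$\mathcal A5'$}\label{A5'}
\end{equation}

\begin{thm}\label{t.quant}
For all $\beta,L,S$ and $\delta>0$ there is $\eps_*=\eps_*(\beta,L,S,\delta)>0$ with
the following property. Suppose that a family in $\mathcal P_d$ satisfies
\eqref{A1}--\eqref{A4} with $\eps_0\le\eps_*$, and let $\omega$ be irrational. Then,
outside a set of measure less than $\delta$, every $\tau\in[0,1]$ which satisfies
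\eqref{A5} satisfies $(*)$. If \eqref{A5'} holds, then $(*)$ holds for all
$\tau\in[0,1]$.
\end{thm}

Compared with \cite[Theorem 3.1]{J13}, we ask for a monotone twist and for small
arcs. In return, nothing is assumed about the frequency, or about the number, slope
and relative speed of the crossings. The proof is given in Section~\ref{s.msa}.

\smallskip\noindent\emph{V. Large sinusoidal forcing.} The Arnold circle map does not
satisfy \eqref{A4} with small $\eps_0$. Its hyperbolicity will come from the near
independence of the phases $b\sin(2\pi(\theta+j\omega))$ modulo one. Put
$\zeta=e^{2\pi\mathrm i\omega}$. We let $\omega\in\mathcal D$ if there is $\nu>0$ such that
\begin{equation}\label{e.arith}
 \|n\omega\|\geq(2n)^{-\nu}\qquad\text{and}\qquad|P(\zeta)|\geq\exp(-s^\nu)
\end{equation}
for all integers $n\geq1$, $s\geq2$ and all non-zero integer polynomials $P$ of
degree at most $s$ with coefficients bounded by $e^s$.

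The first inequality is the usual Diophantine condition. As for the second, there
are $e^{O(s^2)}$ such polynomials, and $|P|<e^{-s^4}$ is possible only within distance
$e^{-s^3}$ of a root. So $\mathcal D$ has full measure by the Borel--Cantelli lemma.
Real algebraic irrationals satisfy the first inequality by Liouville's theorem. They
satisfy the second by the following consequence of the transcendence measures in
\cite{Wa}: if $z\neq0$, $e^z$ is algebraic and $\xi$ is an algebraic irrational, then
$e^{\xi z}$ has finite transcendence type. That is, there is $C$ with
$\log|P(e^{\xi z})|\geq-C(\deg P+\log H(P))^C$ for all non-zero $P\in\Z[X]$, where
$H(P)$ is the height. We take $z=\pi\mathrm i$ and $\xi=2\omega$.

\begin{thm}\label{t.arnold}
Let $h$ be an orientation-preserving $\mathcal C^2$-diffeomorphism of $\T^1$ which
commutes with no non-trivial rotation. Let $\omega\in\mathcal D$ and $\delta>0$. Then
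for all sufficiently large $b$ the family
\[
 f_{\tau,\theta}(x)=h(x)+\tau+b\sin(2\pi\theta)
\]
satisfies $(*)$ on a set of $\tau\in[0,1]$ of measure greater than $1-\delta$.
\end{thm}

The proof is given in Section~\ref{s.arnold}. Corollary~\ref{c.arnold} is the case
$h(x)=x+\frac a{2\pi}\sin(2\pi x)$.

\section{The multiscale analysis}\label{s.msa}

Until Section~\ref{s.proof} we assume only \eqref{A1}--\eqref{A3}. We extend the family
to all $t\in\R$ by $f_{t,\theta}=f_{0,\theta}+t$ for $t<0$ and
$f_{t,\theta}=f_{1,\theta}+t-1$ for $t>1$.

\subsection{Resonances and the parameter exclusion.}
Since the fibre maps are increasing, \eqref{A2} and \eqref{A3} give
\begin{equation}\label{e.compare}
 F^B_{t-LS|\theta-\theta'|,\theta}\ \le\ F^B_{t,\theta'}\ \le\ F^B_{t+LS|\theta-\theta'|,\theta}.
\end{equation}
Similarly, suppose that a lifted orbit on $B$ at $(t,\theta)$ is allowed to jump by at
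most $r$ after each step, and that it leads from $x$ to $y$. Then
\begin{equation}\label{e.jump}
 F^B_{t-Lr,\theta}(x)\le y\le F^B_{t+Lr,\theta}(x).
\end{equation}

For $|B|\geq1$ and $x,y\in\R$, the \emph{resonance curve} $T=T_{B,x,y}:\R\to\R$ is
defined by $F^B_{T(\theta),\theta}(x)=y$. By \eqref{e.compare} it is $LS$-Lipschitz.
Let $X=\{0,\frac12\}$, and let $\cT_N$ be the set of these curves with
$B\subseteq[0,N]$, $x\in X$ and $y\in\frac1{2N}\Z$. This set is invariant under
$\theta\mapsto\theta+1$. For a given $\tau$, define the closed set
\[
 \cR(N,\eps)=\{\theta\in\T^1\mid |T(\theta)-\tau|\le\eps\text{ for some }T\in\cT_N\}.
\]
We say that $B$ \emph{$\eps$-slips over} $\theta$ if
$F^B_{\tau+\eps,\theta}>F^B_{\tau-\eps,\theta}+1$ on all of $\R$. This is an open
condition on $\theta\in\T^1$. If $B$ contains $K\geq1$ non-overlapping blocks which
$\eps$-slip over $\theta$, then
\begin{equation}\label{e.add}
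 F^B_{\tau+\eps,\theta}>F^B_{\tau-\eps,\theta}+K .
\end{equation}

Given a large integer $Q_0$, let $Q_{k+1}$ be the smallest denominator with
$Q_{k+1}\geq Q_k^{20}$. There is no upper bound for $Q_{k+1}$ in terms of $Q_k$. We
call $\tau$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item[$(\cR1)$] $\Leb(\cR(N,\eps))\le N^6\eps$ for all $N\geq Q_0$ and $\eps>0$.
\item[$(\cR2)$] For all $N\geq Q_0$, every $\theta$ lies in an interval $I$ of length
at most $N^{-2}$ such that, for each $T\in\cT_N$, the interval $T(I)$ either contains
$[\tau-N^{-9},\tau+N^{-9}]$ or is disjoint from it.
\item[$(\cR3)$] There is an integer $K$ such that, for infinitely many $k$, no block of
length $Q_k$ contains $K$ non-overlapping blocks which $Q_k^{-1}$-slip over the same
$\theta$.
\end{itemize}

\begin{lem}\label{l.regular}
There is an absolute constant $C_0\geq100$ such that all $\tau\in[0,1]$ outside a set
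of measure $C_0LS/Q_0$ are regular. If \eqref{A5'} holds and $Q_0\geq C_0LS$, then all
$\tau\in[0,1]$ are regular.
\end{lem}

\begin{proof}
As $(t,\theta)$ ranges over $[-1,2]\times[0,1]$, each $F^B_{t,\theta}(x)$ with
$|B|\le N$ varies by at most $5LSN$. So at most $22LSN^4$ curves of $\cT_N$ meet this
rectangle, and only these matter.

Push Lebesgue measure on $[0,1]$ forward by each of these curves and add the results.
The Hardy--Littlewood maximal inequality for this measure shows that $(\cR1)$ fails at
a given $N$ on a set of measure $O(LSN^{-2})$. For $(\cR2)$, divide $[0,1]$ into $N^2$
equal intervals $I$ and exclude all $\tau$ within $N^{-9}$ of an endpoint of some
$T(I)$. This costs $O(LSN^{-3})$. Summing over $N\geq Q_0$ gives $O(LS/Q_0)$.

For $(\cR3)$, let $Q=Q_k$ be large, let $\eps=3LS/Q$ and
\[
 W_k(\tau,\theta)=F^{2Q}_{\tau+\eps,\theta}(0)-F^{2Q}_{\tau-\eps,\theta}(0).
\]
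Suppose a block of length $Q$ contains $K$ non-overlapping blocks which $Q^{-1}$-slip
over the same point. Orbit segments of length $Q$ are $2/Q$-dense, so
\eqref{e.compare} and \eqref{e.add} give $W_k(\tau,\theta)>K$ for \emph{every}
$\theta$. On the other hand,
\[
 \int_0^1W_k(\tau,0)\,d\tau\le2\eps\big(F^{2Q}_{2,0}(0)-F^{2Q}_{-1,0}(0)\big)\le48L^2S .
\]
By Fatou's lemma, $(\cR3)$ holds for a.e.\ $\tau$.

Now assume \eqref{A5'}. Then changing $\theta$ by $LS\eps$ in the appropriate direction
has at least the effect of changing $t$ by $\eps$. So each $T$ is monotone, with
$|T(\theta)-T(\theta')|\geq|\theta-\theta'|/(LS)$. This gives
$\Leb(\cR(N,\eps))\le44L^2S^2N^4\eps$, and hence $(\cR1)$. We can therefore cut the circle
into intervals of length at most $N^{-2}$ at points outside $\cR(N,N^{-9})$, and $(\cR2)$
follows from monotonicity. Finally,
$W_k(\tau,\theta)\le|F^{2Q}_{\tau,\theta+LS\eps}(0)-F^{2Q}_{\tau,\theta-LS\eps}(0)|$, and
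the right side has mean $12L^2S^2|d|$ in $\theta$. This gives $(\cR3)$.
\end{proof}

\subsection{Gates and chains.}

\begin{definition}
A block $G$ with $|G|\geq1$ is a \emph{gate} on a set $\Pi\subseteq\R^2$, with
\emph{rate} $\beta\in(0,1]$, \emph{size} $r<1$ and \emph{marks} $x,y\in X$, if for
every $(t,\theta)\in\Pi$ there are open arcs $U\not\ni x$ and $V\not\ni y$ of length at
most $r$ such that $g=f^G_{t,\theta}$ satisfies
\[
 g'\le\alpha^{-\beta|G|}\ \text{ outside }U,\qquad
 (g^{-1})'\le\alpha^{-\beta|G|}\ \text{ outside }V .
\]
\end{definition}

We fix such an \emph{entrance} $U$ and \emph{exit} $V$ for each $(t,\theta)$. They may
depend on $(t,\theta)$, whereas the marks may not. The two inequalities imply
$g(\T^1\setminus U)\subseteq V$. In particular $g(x)\in V$ and $g^{-1}(y)\in U$. Mostly,
$\Pi$ will be the square
$\Pi(\theta,\sigma)=[\tau-\sigma,\tau+\sigma]\times[\theta-\sigma,\theta+\sigma]$, where
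$\sigma=0$ is allowed.

Let $G_1=[i_1,j_1]$ and $G_2=[i_2,j_2]$ be gates on $\Pi$ with $j_1\le i_2$. We call the
pair a \emph{junction}, and index arcs and marks accordingly. The junction is
\emph{linked} at $(t,\theta)$ if $f^{[j_1,i_2]}_{t,\theta}(V_1)\cap U_2=\emptyset$. Its
\emph{curves} are the $T_{[i_1,j_2],x_1,y}$ with $y\in y_2+\Z$.

\begin{lem}\label{l.link}
Let both gates have size $r$, and let $(t,\theta)\in\Pi$.
\begin{enumerate}
\item[(a)] If $T(\theta)=t$ for a curve of the junction, it is not linked at $(t,\theta)$.
\item[(b)] If it is not linked at $(t,\theta)$, then $|T(\theta)-t|\le2Lr$ for one of
its curves.
\item[(c)] If it is not linked at $(t,\theta)$ and $t=\tau$, then $[i_1-1,j_2]$
$3Lr$-slips over $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The orbit from $x_1$ to $y_2$ passes through $V_1$ and $U_2$.

(b) Let $v\in V_1$ be mapped into $U_2$. Start at $x_1$, jump to $v$ at time $j_1$, and
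jump to the preimage of $y_2$ at time $i_2$. Apply \eqref{e.jump}. The factor $2$
covers the case $j_1=i_2$.

(c) Start anywhere at time $i_1-1$. Jump out of $U_1$ at time $i_1$, and to $v$ at time
$j_1$. At time $i_2$, jump to either endpoint of the lift of $U_2$ that has been
reached. The images of these endpoints lie in lifts of $V_2$. These lifts are
different, since a lift of $y_2$ lies between them. A last jump to their midpoints
gives two final points at distance at least $1$. Apply \eqref{e.jump}.
\end{proof}

Let $G_s=[i_s,j_s]$, $s=1,\dots,w$, be non-overlapping gates in $B=[i,j]$, listed in
increasing order. They form a \emph{chain from $x$ to $y$} at $(t,\theta)$ if
consecutive gates are linked, $f^{[i,i_1]}_{t,\theta}(x)\notin U_1$ and
$y\notin f^{[j_w,j]}_{t,\theta}(V_w)$. In a chain, an orbit which avoids one entrance
avoids all later ones. An orbit which passes through an entrance avoids the exits of
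all earlier gates.

\begin{lem}\label{l.chain}
Let the $G_s$ be gates of size $r$ on $\Pi(\theta,\sigma)$, and let $j_1-i$, $j-i_w$ and
all $j_{s+1}-i_s$ be at most $N$. Suppose that
$\theta+l\omega\notin\cR(N,2Lr+2LS\sigma)$ for $i\le l\le j$. Then there are $x,y\in X$
such that the gates form a chain from $x$ to $y$ at every point of $\Pi(\theta,\sigma)$.
\end{lem}

\begin{proof}
Take $y=0$. Take $x=x_1$ if $i_1=i$, and $x=0$ otherwise. Suppose one of the conditions
fails at $(t,\theta')\in\Pi(\theta,\sigma)$. Then $|T(\theta')-t|\le2Lr$ for a resonance
curve with boundary values in $\frac12\Z$ on a sub-block of length at most $N$. For a
junction this is Lemma~\ref{l.link}(b). At the two ends it follows in the same way, with
a single jump inside $U_1$ or $V_w$. Hence $|T(\theta)-\tau|\le2Lr+2LS\sigma$, which is
excluded.
\end{proof}

A family of non-overlapping blocks in a time interval is \emph{$(\ell,\kappa)$-dense}
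if, in every sub-block $B'$ with $|B'|\geq\ell$, the members contained in $B'$ cover all
but at most $\kappa|B'|$ steps. We always have $\kappa<1$, so every sub-block of length
$\ell$ contains a member. In particular, two consecutive members span at most $2\ell$
steps.

\begin{lem}\label{l.merge}
Suppose that an $(\ell,\kappa)$-dense family of gates of rate $\beta$ in $B$ forms a
chain from $x\in X$ to $y\in X$ at every point of $\Pi$. Let $\ell'\geq\ell$ be an integer
with $\beta'=\beta-2\kappa-4\ell'/|B|>0$. Then $B$ is a gate on $\Pi$ with rate $\beta'$,
size $\alpha^{-(\beta-2\kappa)\ell'}$ and marks $x,y$.
\end{lem}

\begin{proof}
Let $B=[0,n]$ and $\gamma=\beta-2\kappa$. We use \eqref{A1} on the uncovered steps. If
$|B'|\geq\ell$, an orbit which avoids the entrances of all gates in $B'$ has derivative
at most $\alpha^{-\gamma|B'|}$ over $B'$. One which avoids their exits has derivative at
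least $\alpha^{\gamma|B'|}$.

Choose $G_s\subseteq[\ell',2\ell']$, and let $U$ be the preimage of $U_s$ at time $0$.
Then $x\notin U$. Orbits starting in $U$ avoid the exits before $G_s$, so
$|U|\le\alpha^{-\gamma\ell'}$. All other orbits avoid the entrances from $G_s$ on, so
their derivative over $B$ is at most
$\alpha^{2\ell'-\gamma(n-2\ell')}\le\alpha^{-\beta'n}$. The exit is obtained in the same
way, backwards in time.
\end{proof}

\begin{lem}\label{l.greedy}
Let $Q$ be a denominator, and let the $1/Q$-neighbourhood of $\cB\subseteq\T^1$ have
measure at most $p<1$. For all $\theta$ and $n\geq1$ there are non-overlapping blocks
$[i,i+n]\subseteq[0,\infty)$ with $\theta+i\omega\notin\cB$ such that, in any block
$B\subseteq[0,\infty)$, those contained in $B$ cover all but at most $2p(|B|+Q)+2n$ steps.
\end{lem}

\begin{proof}
Start each block at the first admissible time after the previous one has ended. Then
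every uncovered step $l$ has $\theta+l\omega\in\cB$. By separation, at most $2pQ$ out of
$Q$ consecutive times have this property. At most $2n$ further steps are lost at the
ends of $B$.
\end{proof}

\subsection{The inductive scheme.}
Fix $\beta\in(0,1]$. Let $\beta_0=\beta$, $\kappa_0=\beta/20$, $r_0=Q_0^{-5000}$ and
\[
 \beta_{k+1}=\beta_k-2\kappa_k-4/Q_k,\qquad \kappa_{k+1}=1/Q_k,\qquad
 r_{k+1}=\exp\big(-Q_{k+1}^{1/6}\big).
\]
Further, let $\ell_k=\lceil\kappa_kQ_k\rceil$ and $n_k=\lfloor Q_{k+1}^{1/4}\rfloor$. No
attempt has been made to optimise exponents. For large $Q_0$ we have, for all $k$,
\[
 \beta_k\geq3\beta/4,\qquad\kappa_k\le\beta/20,\qquad\ell_k\le Q_k/10,\qquad
 r_k\le Q_k^{-5000},\qquad n_k\geq Q_k^5 .
\]
The two inductive statements are the following.
\begin{itemize}
\item[$(\cG)_k$] For every $\theta$ there is an $(\ell_k,\kappa_k)$-dense family in
$[0,\infty)$ of gates on $\Pi(\theta,1/Q_k)$ with rate $\beta_k$ and size $r_k$.
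\item[$(\cS)_k$] Some block $Q_k^{-10}$-slips over some $\theta$.
\end{itemize}
By translation, $(\cG)_k$ provides such a family in every half-line $[i,\infty)$. We
speak of the gates of \emph{level} $k$ over $\theta$, and of the junctions formed by
consecutive ones.

\begin{prop}\label{p.criterion}
There is $Q_*(\beta)$ such that the following holds for
$Q_0\geq\max\{Q_*(\beta),C_0LS\}$. If $\tau$ is regular and satisfies $(\cG)_0$ and
$(\cS)_0$, then $f_\tau$ satisfies $(*)$.
\end{prop}

We assume these hypotheses until the end of Section~\ref{s.minimal}. When $k$ is fixed
we write $Q=Q_k$, $Q^+=Q_{k+1}$ and $n=n_k$, and we let $q$ be the denominator preceding
$Q^+$. Thus $q<Q^{20}$ and $\|q\omega\|<1/Q^+$. Let
\[
 \cB_k(\eps)=\{\theta\mid\theta+j\omega\in\cR(Q,\eps)\text{ for some }|j|\le n\}.
\]
The rotations $j\omega$ with $|j|\le n$ lie within $n/Q^+$ of a set of at most
$\min\{3n,q\}$ points, obtained by reducing $j$ modulo $q$. So $(\cR1)$ gives
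\begin{equation}\label{e.bad}
 \Leb(\cB_k(\eps))\le\min\{3n,Q^{20}\}\,Q^6\,(\eps+LSn/Q^+).
\end{equation}
This is why a huge $Q^+$ does no harm. We also have
\begin{equation}\label{e.sqrt}
 \Leb(\cB_k(\eps))\le Q^{27}\sqrt\eps\qquad(0<\eps\le1).
\end{equation}
Indeed, for $n\le\eps^{-1/2}$ this follows from the trivial bound $3nQ^6\eps$. Otherwise
$n/Q^+\le n^{-3}\le\eps$, and it follows from \eqref{e.bad}.

\begin{lem}\label{l.step}
Let $B\subseteq[-n,n]$ have length $n$ and carry a $(\lfloor Q/4\rfloor,\kappa)$-dense
family of gates on $\Pi(\theta,\sigma)$, with size $r$ and rate $\beta'\geq\beta/2$, where
$\kappa\le\beta/20$. Suppose $\theta\notin\cB_k(2Lr+2LS\sigma)$.
\begin{enumerate}
\item[(a)] $B$ is a gate on $\Pi(\theta,\sigma)$ with rate $\beta'-2\kappa-4/Q$ and size
$r_{k+1}$.
\item[(b)] Let $H$ be a final segment of $B$ with $|H|\le Q/2$ which is a gate of size $r$
at $(\tau,\theta)$. Then every orbit at $(\tau,\theta)$ through the entrance of $H$ has
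derivative greater than $1$ over $B$, and so passes through the entrance of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemmas~\ref{l.chain} and \ref{l.merge} with
$\ell'=\lfloor n/Q\rfloor\geq\frac12(Q^+)^{1/5}$.

(b) By Lemma~\ref{l.chain}, the gates preceding $H$, followed by $H$, form a chain. The
orbit avoids the exits of all gates before $H$. Its derivative over $B$ is therefore at
least $\alpha^{(2\beta/5)(n-Q)-Q}>1$.
\end{proof}

\begin{lem}\label{l.G}
$(\cG)_k$ holds for all $k$. Moreover, $[0,n]$ is a gate on $\Pi(\theta,n/Q^+)$ with rate
$\beta_{k+1}$ and size $r_{k+1}$ for all $\theta$ outside a closed set $\cB$ of measure
at most
\[
 p_k=Q^{27}r_k+Q^7(Q^+)^{-1/2}\le2Q^{-3}.
\]
\end{lem}

\begin{proof}
Assume $(\cG)_k$. Let $\sigma=n/Q^+\le1/Q$ and $\cB=\cB_k(2Lr_k+2LS\sigma)$. The
$1/Q^+$-neighbourhood of $\cB$ lies in $\cB_k(2Lr_k+3LS\sigma)$, which has measure at most
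$p_k$ by \eqref{e.bad}. So the second claim follows from Lemma~\ref{l.step}(a). Now apply
Lemma~\ref{l.greedy} with the denominator $Q^+$. In a block with $|B|\geq Q^+/Q$, at most
$8|B|/Q^2+2n\le|B|/Q$ steps are uncovered. This is $(\cG)_{k+1}$.
\end{proof}

\subsection{Resonances at all scales.}

\begin{lem}\label{l.junction}
If $(\cS)_k$ holds, then over every $\theta$ infinitely many junctions of level $k$ have a
curve with $|T(\theta)-\tau|\le Q^{-9}$.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{l.link}(b), all junctions from some gate $G_s$ on are linked at
$(t,\theta)$ whenever $|t-\tau|\le Q^{-10}$. For these $t$ and all $w>s$, the point
$f^{[i_s,j_w]}_{t,\theta}(x_s)$ lies in $V_w$ and so differs from $y_w$. Its lift thus
varies by less than $1$. By \eqref{e.add}, no block in $[i_s,\infty)$ $Q^{-10}$-slips over
$\theta$. This contradicts $(\cS)_k$, since slipping is an open condition and forward
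orbits of the rotation are dense.
\end{proof}

\begin{lem}\label{l.slip}
$(\cS)_k$ holds for all $k$.
\end{lem}

\begin{proof}
First let $d\ne0$. If no block $\eps$-slips, then
$F^j_{\tau+\eps,\theta}(0)\le F^j_{\tau-\eps,\theta}(0)+2$ for all $j$ and $\theta$. By
\eqref{e.compare}, $F^j_{\tau,1}(0)-F^j_{\tau,0}(0)=jd$ is then bounded in $j$, which is
absurd.

Now let $d=0$ and assume $(\cS)_k$. Take a junction from Lemma~\ref{l.junction} and
translate it into $[1,Q]$. By $(\cR2)$, its curve takes the value $\tau$ at a point
$\theta_*$ within $Q^{-2}$ of the base point. By Lemma~\ref{l.link}(a) and (c),
\begin{equation}\label{e.sharp}
 [0,Q]\ \text{ $3Lr_k$-slips over }\theta_* .
\end{equation}
If $Q^+\le Q^{400}$, then $3Lr_k\le(Q^+)^{-10}$ and we are done.

Let $Q^+>Q^{400}$. We first find two intervals of $\theta$ over which the fibres turn by
different amounts during an almost period. Put $m=q\lceil Q/q\rceil\geq Q$ and
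$N=4m\le Q^{21}$. For $0\le j\le4$ we have $\|jm\omega\|\le4Q/Q^+$. By \eqref{e.compare} and
\eqref{e.sharp}, each quarter of $[0,N]$ therefore $\eps$-slips over $\theta_*$, where
$\eps=3Lr_k+4LSQ/Q^+\le N^{-9}$. By \eqref{e.add}, there is an integer $l$ such that
$T_{[0,N],0,l}$ and $T_{[0,N],0,l+3}$ are both within $N^{-9}$ of $\tau$ at $\theta_*$. By
$(\cR2)$, the first curve takes the value $\tau+N^{-9}$ and the second takes the value
$\tau-N^{-9}$. As they are $LS$-Lipschitz, there are open intervals $I^\pm$ of length
$Q^{-190}$ with $F^N_{\tau,\theta}(0)\le l$ on $I^-$ and $F^N_{\tau,\theta}(0)\geq l+3$ on
$I^+$. Hence, for all $z\in\R$,
\begin{equation}\label{e.displace}
 F^N_{\tau,\theta}(z)\le z+l+1\quad(\theta\in I^-),\qquad
 F^N_{\tau,\theta}(z)\geq z+l+2\quad(\theta\in I^+).
\end{equation}

The closed set $\cB$ of Lemma~\ref{l.G} has measure at most $2Q^{-193}$. So we can choose
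$\theta_1\in I^-\setminus\cB$ and then $J\geq2n$ with
$\theta_1+J\omega\in I^+\setminus(\cB+n\omega)$. The blocks $[0,n]$ and $[J-n,J]$ are gates of
size $r_{k+1}$ on $\Pi(\theta_1,n/Q^+)$. Let $\Delta\equiv N\omega\bmod1$ with
$|\Delta|\le4Q/Q^+\le n/Q^+$. Since $d=0$, the lifts are periodic in $\theta$, and splitting
$[0,J+N]$ in two ways gives
\[
 F^J_{\tau,\theta_1+\Delta}\circ F^N_{\tau,\theta_1}
 =F^N_{\tau,\theta_1+J\omega}\circ F^J_{\tau,\theta_1}.
\]
With \eqref{e.displace}, this yields $F^J_{\tau,\theta_1+\Delta}\geq F^J_{\tau,\theta_1}+1$. So
for some $\theta$ between $\theta_1$ and $\theta_1+\Delta$, the map $f^J_{\tau,\theta}$ sends
the first mark of $[0,n]$ to the second mark of $[J-n,J]$. By Lemma~\ref{l.link}(a) and (c),
the block $[-1,J]$ $3Lr_{k+1}$-slips over $\theta$. This implies $(\cS)_{k+1}$.
\end{proof}

\subsection{The invariant measures.}

\begin{lem}\label{l.measures}
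$f_\tau$ has exactly two ergodic measures $\mu^\pm$. They are carried by invariant graphs
with $\lambda(\varphi^-)<0<\lambda(\varphi^+)$.
\end{lem}

\begin{proof}
Consider the gates $[0,n_k]$ of Lemma~\ref{l.G}. Empirical measures of orbit segments
starting at the first mark accumulate on an invariant measure with negative exponent. Those
ending at the second mark give a positive exponent. Ergodic decomposition provides $\mu^-$
and $\mu^+$.

Let $\mu$ be any invariant probability measure, with fibre measures $\mu_\theta$ over
Lebesgue measure. For a.e.\ $\theta$ at which $[0,n_k]$ is such a gate,
$\mu_\theta(U)+\mu_{\theta+n_k\omega}(V)\geq1$. So the set of $\theta$ for which some closed arc
of length $r_{k+1}$ has $\mu_\theta$-mass at least $1/2$ has measure at least $(1-p_k)/2$.
These sets decrease with $k$. Thus $\mu_\theta$ has an atom of mass at least $1/2$ on a set of
positive measure, and by invariance for a.e.\ $\theta$.

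Distinct ergodic measures have mutually singular fibre measures. The average of three of them
would have no such atom, so there are only two. Applying the statement to
$\frac35\mu^\pm+\frac25\mu^\mp$ shows that $\mu^\pm_\theta$ has an atom of mass at least $5/6$.
These atoms form an invariant graph, which has full measure by ergodicity.
\end{proof}

\subsection{Minimality.}\label{s.minimal}
By Lemmas~\ref{l.soft} and \ref{l.measures}, it remains to show that $\mu^-$ has full
support. Let $K$ be as in $(\cR3)$, and let $k\to\infty$ along the indices given there. Note
that $\ell=\ell_k=o(Q)$. Call a junction of level $k$ \emph{slipping} if the block in
Lemma~\ref{l.link}(c) $Q^{-1}$-slips over the base point. For every third junction these
blocks do not overlap. Hence
\begin{equation}\label{e.few}
 \text{a block of length $Q-1$ contains fewer than $3K$ slipping junctions.}
\end{equation}
Put $\eta=\beta/(700K)$ and $\rho=\exp(-\beta\eta^2Q/3)$. A \emph{run} at $(\tau,\theta)$ is a
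block $[i_s,j_w]$ spanned by consecutive gates $G_s,\dots,G_w$ of level $k$ whose junctions are
linked at $(\tau,\theta)$. They form a chain from $x_s$ to $y_w$. Lemma~\ref{l.merge} with
$\ell'=\lfloor\eta^2Q\rfloor$ shows, for large $k$, that
\begin{equation}\label{e.run}
 \text{a run of length at least $\eta Q/2$ is a gate with rate $\beta/2$, size $\rho$ and marks
 $x_s,y_w$.}
\end{equation}

\begin{lem}\label{l.exceptional}
For large $k$ there is a set $Z\subseteq\T^1$ of measure at most $\rho^{1/3}$ with the following
property. If $\theta\notin Z$ and $H=[-m,0]$, with $m\le Q/2$, is a gate of size $\rho$ at
$(\tau,\theta)$, then $\varphi^-(\theta-m\omega)$ is not in the entrance of $H$.
\end{lem}

\begin{proof}
Let $Z$ be the union of $\cB_k(2L\rho)$, the sets $\cB_j(2Lr_j)$ with $j>k$, and the null set on
which the backward Birkhoff averages of $\log\partial_xf$ along $\varphi^-$ do not converge to
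$\lambda(\varphi^-)$. Since $r_{k+1}\le\exp(-Q^3)$, the bound on its measure follows from
\eqref{e.sqrt}.

Let $\theta\notin Z$. Cut $[-n,0]$ into pieces of length $\lfloor\eta Q\rfloor$ and a remainder.
Discard the remainder and the pieces which contain a junction not linked at $(\tau,\theta)$. Each
remaining piece is filled by a run, up to $2\ell$ steps. By Lemma~\ref{l.link}(c) and
\eqref{e.few}, a block $B$ with $|B|\geq\lfloor Q/4\rfloor$ contains at most $24K|B|/Q$ unlinked
junctions. So the runs inside $B$ cover all but
\[
 24K\eta|B|+2\eta Q+o(|B|)\le\beta|B|/20
\]
steps. By \eqref{e.run}, Lemma~\ref{l.step} applies to these runs with $r=\rho$ and $\sigma=0$.
Thus $[-n_k,0]$ is a gate of size $r_{k+1}$.

Suppose the orbit on $\varphi^-$ passes through the entrance of $H$. By Lemma~\ref{l.step}(b), it
passes through that of $[-n_k,0]$. Now apply Lemma~\ref{l.step} successively at the levels $j>k$,
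with the gates from $(\cG)_j$ and the final segment $[-n_{j-1},0]$. It follows that the orbit has
derivative greater than $1$ over every $[-n_j,0]$. This contradicts $\lambda(\varphi^-)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.criterion}]
Fix non-empty open arcs $O_1,O_2$. We show that $\mu^-(O_1\times O_2)>0$.

By Lemma~\ref{l.junction} and a translation, there is $\theta_0$ over which some junction of level
$k$ ends at time $\lfloor Q/2\rfloor$ and has a curve with $|T(\theta_0)-\tau|\le Q^{-9}$. Let
$I\ni\theta_0$ be given by $(\cR2)$ with $N=Q$. Call a junction in $[0,Q/2]$ \emph{critical} if one
of its curves takes the value $\tau$ on $I$. The last junction is critical by $(\cR2)$. By
Lemma~\ref{l.link} and \eqref{e.compare}, critical junctions are slipping over $\theta_0$, so there
are fewer than $3K$ of them. The curves of the other junctions stay at distance greater than
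$Q^{-9}$ from $\tau$ on $I$. These junctions are therefore linked at $(\tau,\theta)$ for all $\theta$
in the $Q^{-10}$-neighbourhood $\hat I$ of $I$.

Consequently there is a block $H=[i,i']\subseteq[0,Q/2]$ of length at least $Q/(7K)$ which is a run
for all $\theta\in\hat I$, and whose last gate forms a critical junction with the next gate. Let $x$
be its first mark. Choose $j\geq i'+\ell$ minimal such that $\theta_0+j\omega$ is in the middle third
of $O_1$. Then $j-i'=\ell+O(1)=o(Q)$. Choose $z\in\frac1{2Q}\Z$ in the middle third of $O_2$.

Because of the critical junction, $[i,j]$ $3Lr_k$-slips over a point of $I$. So one of the curves
$T_{[i,j],x,y}\in\cT_Q$ with $y\in z+\Z$ comes within $3Lr_k$ of $\tau$ on $I$. By $(\cR2)$, there is
$\theta_1\in I$ with $f^{[i,j]}_{\tau,\theta_1}(x)=z$.

For $\theta\in\hat I$, the orbit of $x$ avoids the entrances of all gates in the run. Its derivative
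over any final segment of $H$ is thus at most $\alpha^\ell$, and the chain rule gives
\[
 |\partial_\theta F^{[i,j]}_{\tau,\theta}(x)|\le SQ\,\alpha^{\ell+j-i'}=e^{o(Q)} .
\]
Hence there is an interval $I'\subseteq\hat I$ around $\theta_1$, of length $e^{-o(Q)}$, on which
$\theta+j\omega\in O_1$ and $\|f^{[i,j]}_{\tau,\theta}(x)-z\|\le|O_2|/6$.

As $\rho$ is exponentially small in $Q$, the set $I'\setminus(Z-i'\omega)$ has positive measure. For
$\theta$ in this set, \eqref{e.run} and Lemma~\ref{l.exceptional} show that both $x$ and
$\varphi^-(\theta+i\omega)$ are mapped into the exit of $H$. Therefore
\[
 \|\varphi^-(\theta+j\omega)-f^{[i,j]}_{\tau,\theta}(x)\|\le\rho\,\alpha^{j-i'}=o(1),
\]
and $\varphi^-(\theta+j\omega)\in O_2$ if $k$ is large.
\end{proof}

\subsection{Proof of Theorems~\ref{t.quant} and \ref{t.main} and Corollary~\ref{c.cocycle}.}
\label{s.proof}
We may assume $\delta<1$. Choose $Q_0>\max\{Q_*(\beta),C_0LS/\delta\}$ and let $\eps_*=Q_0^{-5000}$.
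Neither depends on $\omega$.

By \eqref{A4}, the block $[0,1]$ is a gate on every $\Pi(\theta,1/Q_0)$, with entrance $E$ and exit
$C_{t,\theta'}$ at $(t,\theta')$. As marks we take $x\in X\setminus E$ and $y\in X$ with
$\|y-f_{\tau,\theta}(x)\|\geq1/4$. Indeed, $C_{t,\theta'}$ contains $f_{t,\theta'}(x)$, which is within
$(L+S)/Q_0\le1/50$ of $f_{\tau,\theta}(x)$, so it misses $y$. Hence every single step is a gate, and
$(\cG)_0$ holds for all $\tau$. If \eqref{A5} holds, then two consecutive steps are not linked at some
$(\tau,\theta)$, and Lemma~\ref{l.link}(c) gives $(\cS)_0$. Theorem~\ref{t.quant} now follows from
Lemma~\ref{l.regular} and Proposition~\ref{p.criterion}.

The map $h_a(x)=\frac1\pi\arctan(a^2\tan(\pi x))$ fixes $1/2$, has inverse $h_{1/a}$, and satisfies
\[
 h_a'(x)=\frac{a^2}{\cos^2(\pi x)+a^4\sin^2(\pi x)}\in[a^{-2},a^2].
\]
With $E=(-\eps_*/2,\eps_*/2)$ we get $h_a'\le(a\eps_*)^{-2}$ outside $E$, and the same bound for
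$(h_a^{-1})'$ outside $E+\frac12$. So for $a>2\eps_*^{-2}$, the family \eqref{e.moebius} and its small
$\mathcal C^1$-perturbations satisfy \eqref{A1}--\eqref{A4} with $\alpha=a^3$, $\beta=1/3$, $L=2$ and
$S=\sup|g'|+2$. Condition \eqref{A5} holds with $x=1/2$ when $\tau\in\frac12-g(\T^1)$. This proves
Corollary~\ref{c.cocycle}.

For $g(\theta)=\sin(2\pi\theta)$, condition \eqref{A5} holds for all $\tau$ and all nearby families.
For $g(\theta)=d\theta$ with $d\ne0$, all nearby families satisfy \eqref{A5'}. This proves
Theorem~\ref{t.main}.\qed

\section{The initial scale for large sinusoidal forcing}\label{s.arnold}

To prove Theorem~\ref{t.arnold}, we verify the hypotheses of Proposition~\ref{p.criterion}. Conditions
\eqref{A1}--\eqref{A3} hold with $L=1$, $S=2\pi b$ and some $\alpha$ depending on $h$. Step $j$ is the
map $x\mapsto h(x)+\phi_j$, with phase
\[
 \phi_j=\phi_j(t,\theta)=t+b\sin(2\pi(\theta+j\omega)).
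\]
The notions of gate and chain, and Lemma~\ref{l.merge}, make sense for arbitrary sequences of phases.
Constants $c,C>0$ depend only on $h$ and may change from line to line.

\subsection{Independent phases.}
Exponential synchronisation is well known for random circle maps (see \cite{Ma}). We include a short
proof of the version we need. Suppose that the circle is divided into equal open arcs, called
\emph{cells}, with $0$ as an endpoint. Call $\phi\in\T^{2m}$ \emph{good} if $[0,m]$ and $[m,2m]$ are
linked gates of rate $2\beta$ whose entrances and exits are cells. These cells are uniquely determined,
since a circle diffeomorphism has derivative at least $1$ somewhere. All marks can be taken to be $0$.

\begin{lem}\label{l.random}
There are $\beta,c,C_1>0$ such that, for large $m$ and a suitable choice of cells, the
$3e^{-C_1m}$-neighbourhood of the set of non-good $\phi\in\T^{2m}$ has measure at most $e^{-cm}$.
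\end{lem}

\begin{proof}
Let $v(s)=\sqrt{s(1-s)}$. For $0<s<1$, the length of $h([x,x+s])$ has mean $s$ in $x$. It is not
constant, as $h$ does not commute with the rotation by $s$. By strict concavity, the ratio
$\int v(|h([x,x+s])|)\,dx/v(s)$ is less than $1$. It is continuous in $s$ and tends to
$\int\sqrt{h'}<1$ as $s\to0$ or $s\to1$. So it is bounded by some $\varrho<1$.

Let the phases be independent and uniform, and let $A_j$ be the image of an arc $A$ at time $j$. For
$j\geq1$ the position of $A_j$ is uniform and independent of its length. Hence
$\mathbb E|A_j|\le\alpha|A|$ and $\mathbb E\,v(|A_j|)\le\varrho^{j-1}$. It follows that
$\min\{|A_j|,1-|A_j|\}\le\varrho^j$, except with probability $C\varrho^{j/2}$.

Fix a small $\eta>0$ and use $\lceil\varrho^{-\eta m/4}\rceil$ cells. Except with exponentially small
probability, the last inequality holds for all cells and all $j\in[\eta m,m]$. The lengths add up to
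$1$, so exactly one cell $U$ has a long image. By \eqref{A1}, it does not depend on $j$. Thus all orbits
starting outside $U$ stay within $\varrho^j$ of the orbit of $0$ at these times. The points of that orbit
are independent and uniform, and $\int\log h'<0$. If $\eta$ is small, Hoeffding's inequality shows that
the derivative over $[0,m]$ is at most $e^{-cm}$ outside $U$, again except with exponentially small
probability. The same argument applies backwards in time.

The exit of $[0,m]$ is independent of the entrance of $[m,2m]$. The latter equals a given cell $A$ with
probability at most $\mathbb P(|A_m|\geq1/2)\le2\alpha|A|$. So the two gates are linked, except with
exponentially small probability. Finally, the logarithms of all these derivatives are $e^{Cm}$-Lipschitz
in $\phi$. For small $\beta$ and large $C_1$, the same cells therefore serve for all phases within
distance $3e^{-C_1m}$.
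\end{proof}

Let $D=\alpha^{10m}$ and $\sigma=e^{-C_1m}$, where we increase $C_1$ so that $\sigma\le D^{-2}$. Choose a
$\sigma^{-1}$-Lipschitz function $u_0:\T^{2m}\to[0,1]$ which equals $1$ within distance $2\sigma$ of the
non-good set and vanishes beyond distance $3\sigma$. Then $\int u_0\le e^{-cm}$.

Consider blocks $B$ whose length is a multiple of $m$ and at least $m^2$. We call $B$ \emph{good} if every
string of $2m$ consecutive phases in it is good, and \emph{safe} if $u_0<1$ on every such string. A safe
block stays good when the phases move by at most $2\sigma$. In a good block, the consecutive sub-blocks of
length $m$ form a chain. Lemma~\ref{l.merge}, with $\kappa=\beta/5$ and
$\ell=\ell'=\lfloor\beta|B|/10\rfloor$, shows that
\begin{equation}\label{e.good}
 \text{a good block $B$ is a gate with rate $\beta$, size $e^{-c|B|}$ and marks $0,0$.}
\end{equation}

\subsection{Equidistribution of the phases.}
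From now on $b$ is large, and
\[
 m=\lceil(\log\log b)^2\rceil,\qquad m'=m^5,\qquad M=m\lceil\log^2b\rceil,\qquad R=\lceil e^{m^4}\rceil .
\]
Note that $M=e^{o(m)}$, while $\exp(m^A)=b^{o(1)}$ for every fixed $A$.

\begin{lem}\label{l.equi}
Let $u$ be a function of $\theta$ and of at most $3m'$ consecutive phases, with values in $[0,1]$ and
Lipschitz constant at most $e^{m^2/10}$. Let $\bar u$ be its mean over the corresponding torus. For large
$b$ and all $t$, the following hold.
\begin{enumerate}
\item[(a)] $\big|\int u(\theta,\phi(t,\theta))\,d\theta-\bar u\big|\le e^{-m^2/4}$.
\item[(b)] If $u$ depends only on $2m$ consecutive phases, then
$\frac1R\sum_{j=0}^{R-1}u(\phi(t,\theta+j\omega))\le\bar u+e^{-m^2/4}$ for all $\theta$ outside a set of
measure $e^{-m^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $u$ by its Fej\'er mean of order $\lfloor e^{m^2}\rfloor$ in each variable. The uniform error is at
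most $e^{-m^2/3}$, and the coefficients have modulus at most $1$. The number of characters is at most
$e^{m^8}$ in (a) and at most $e^{3m^3}$ in (b).

A non-trivial character involving only $\theta$ has integral zero. For any other non-trivial character,
\[
 \sum_lk_l\phi_l(t,\theta)=\mathrm{const}+b\,|P(\zeta)|\sin(2\pi\theta+\mathrm{const}),
\]
where $P\neq0$ is the polynomial with coefficients $k_l$. By \eqref{e.arith}, $|P(\zeta)|\geq b^{-o(1)}$.
Van der Corput's lemma, for the second and third derivatives, gives
\[
 \Big|\int_0^1e^{2\pi\mathrm i(k\theta+A\sin(2\pi\theta+\vartheta))}\,d\theta\Big|\le CA^{-1/3}
 \qquad(A\geq1),
\]
uniformly in $k$ and $\vartheta$. So each character contributes at most $b^{-1/4}$, which proves (a).

In (b), the correlation of a character at times $j\ne j'$ is an integral of the same kind, with
$A=b|P(\zeta)||\zeta^j-\zeta^{j'}|\geq b^{1-o(1)}$ by \eqref{e.arith}. The average of a non-trivial
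character thus has $L^2$-norm at most $(R^{-1}+b^{-1/4})^{1/2}\le2e^{-m^4/2}$. Summing over the characters
and applying Chebyshev's inequality proves (b).
\end{proof}

\subsection{A resonance between short gates.}
Let $B^-=[-m',0]$ and $B^+=[1,m'+1]$.

\begin{lem}\label{l.cross}
For large $b$ and every interval $W_1$ of length $2\sigma^2$, there are an interval $W_2$ of length
$\sigma/(\pi b)$ and blocks $G^-\subseteq[-2R,-R]$, $G^+\subseteq[R,2R]$ of length $M$ with the following
properties. The blocks $B^\pm$ and $G^\pm$ are good on $W_1\times W_2$, and for every $t\in W_1$ there is
$\theta\in W_2$ with $f^{[-m',m'+1]}_{t,\theta}(0)=0$.
\end{lem}

\begin{proof}
First let $\phi_{-m'},\dots,\phi_{m'}$ be arbitrary. Let $(x_j)$ be the forward orbit of $x_{-m'}=0$, let
$(y_j)$ be the backward orbit of $y_{m'+1}=0$, and put $\Psi=x_1-y_1\in\T^1$. We look for zeros of $\Psi$.
Its partial derivatives $\psi_l=\partial\Psi/\partial\phi_l$ are
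\[
 \psi_l=\prod_{l<j\le0}h'(x_j)\quad(l\le0),\qquad \psi_l=\prod_{1\le j\le l}h'(y_j)^{-1}\quad(l\geq1).
\]
If $B^\pm$ are good, every product of consecutive factors in these formulas is at most $\alpha^{2m}$, since
complete gates contract. By the chain rule, the moduli of all first and second partial derivatives of $\Psi$
then add up to at most $D$.

Now let the phases be independent and uniform, and consider
\[
 Y=\sum_l\psi_l\zeta^l=1+h'(x_0)\,Y^-+h'(y_1)^{-1}\,Y^+ .
\]
Here $Y^\pm$ depend only on the $x_j$ with $j<0$ and the $y_j$ with $j>1$. The variables $h'(x_0)$ and
$h'(y_1)^{-1}$ are independent of each other and of $Y^\pm$. They are bounded and non-constant, with laws
depending only on $h$. Together with the constant $1$, they are therefore linearly independent in $L^2$.
Conditionally on $Y^\pm$, the $L^2$-norm and the supremum of $Y$ are thus both comparable to $1+|Y^-|+|Y^+|$.
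So $|Y|\geq c$ with probability at least $c$.

The blocks $B^\pm$ are safe with probability $1-o(1)$. Neither this event nor $Y$ involves $\phi_0$, whereas
$\Psi$ equals $\phi_0$ plus a function of the other phases. Add an independent uniform variable $\theta$. For
some constant $c_1>0$, the set
\[
 \mathcal E=\big\{(\theta,\phi)\mid B^\pm\text{ safe},\ |\mathrm{Re}(e^{2\pi\mathrm i\theta}Y)|\geq c_1,\
 \|\Psi\|\le\sigma^2\big\}
\]
then has measure at least $c_1\sigma^2$.

Let $\tau_0$ be the midpoint of $W_1$. Apply Lemma~\ref{l.equi}(a) to
$\max\{0,1-\sigma^{-2}\mathrm{dist}(\cdot,\mathcal E)\}$. It shows that $(\theta_0,\phi(\tau_0,\theta_0))$ is
within $\sigma^2$ of $\mathcal E$ for a set of $\theta_0$ of measure at least $c_1\sigma^2/2$. Next apply
Lemma~\ref{l.equi}(b) to $u_0$. Outside a set of measure $2e^{-m^2}=o(\sigma^2)$, fewer than $R/(2M)$ strings
with $u_0=1$ start in each of $[-2R,-R)$ and $[R,2R)$. Both intervals then contain safe blocks $G^\pm$ of length
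$M$. Fix $\theta_0$ with both properties, and centre $W_2$ at $\theta_0$.

On $W_1\times W_2$, the phases are within $2\sigma$ of $\phi(\tau_0,\theta_0)$ and of those of a fixed point of
$\mathcal E$. So all four blocks are good there, and
\[
 |\partial_\theta\Psi|=2\pi b\,|\mathrm{Re}(e^{2\pi\mathrm i\theta}Y)|\geq2\pi b\,(c_1-CD\sigma)\geq\pi bc_1 .
\]
Hence $\Psi$ moves by at least $c_1\sigma/2$ in each direction as $\theta$ goes from $\theta_0$ to the ends of
$W_2$. At $(t,\theta_0)$ we have $\|\Psi\|\le3D\sigma^2=o(\sigma)$. This gives the required zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t.arnold}.}
Let $\beta$ be given by Lemma~\ref{l.random}, and let $Q_0$ be the smallest denominator with $Q_0\geq b^2$. By
\eqref{e.arith} we have $Q_0\le(2b^2)^\nu$, so $e^{-cM}\le r_0$ for large $b$. The largeness assumption of
Proposition~\ref{p.criterion} holds as well. By Lemma~\ref{l.regular}, all $\tau$ outside a set of measure
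$O(1/b)$ are regular.

We check $(\cG)_0$ for every $\tau$. Let $\cB$ be the set of $\theta$ such that $[0,M]$ fails to be good
somewhere on $\Pi(\theta,1/Q_0)$. Since $(1+4\pi b)/Q_0\le2\sigma$, the block $[0,M]$ is not safe at
$(\tau,\theta)$ for any $\theta$ within $1/Q_0$ of $\cB$. By Lemma~\ref{l.equi}(a), this neighbourhood has
measure at most $M(e^{-cm}+e^{-m^2/4})=o(1)$. So \eqref{e.good} and Lemma~\ref{l.greedy} give $(\cG)_0$.

It remains to obtain $(\cS)_0$ for most $\tau$. The gates $B^\pm$ are too short for this, and we transfer their
resonance to $G^\pm$. Take $W_1$, $W_2$ and $G^\pm$ as in Lemma~\ref{l.cross}, and let $B$ be the block spanned by
$G^-$ and $G^+$. Put $\eps=3e^{-cm'}$. By \eqref{e.good} and Lemma~\ref{l.link}, applied to $B^\pm$, for every
$\tau\in W_1$ the block $B$ $\eps$-slips over a point of $W_2$. Thus $\tau$ is within $\eps$ of one of the
intervals $T_{B,0,l}(W_2)$, $l\in\Z$. The phases vary by less than $1$ over the parameters involved, and
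$|B|\le4R$. So at most $4R+1$ values of $l$ occur, and these intervals cover $W_1$ up to a set of measure
\[
 2(4R+1)\eps\le C\exp(m^4-cm^5)=o(|W_1|).
\]
If $\tau\in W_1$ lies in one of them, Lemma~\ref{l.link}(a) and (c), applied to $G^\pm$, give a block which
$3r_0$-slips. This implies $(\cS)_0$.

The estimates are uniform in $W_1$. Covering $[0,1]$ by such intervals, we find that
Proposition~\ref{p.criterion} applies outside a set of parameters whose measure tends to zero as
$b\to\infty$.\qed

\end{document}
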